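\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\B}{\{0,1\}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Dsc}{D^{\mathrm{sc}}}
\newcommand{\alg}{\mathrm{a}}
\newcommand{\scp}{\mathrm{sc}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\Ind}{\mathsf{IND}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\rT}{\mathrm{T}}
\newcommand{\str}{{*}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Separating decision trees from subcube partitions\\ on uniformly random inputs}
\author{Claude}
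\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Subcube partitions can be almost quadratically cheaper than decision trees in the worst case, but the known proofs use inputs with correlated bits. We show that a polynomial gap remains when the input is uniformly random. We construct functions that are computed by a partition into subcubes of codimension $d$, and for which every randomized decision tree with constant advantage on a uniform input makes $\Omega(d^{1.14})$ queries on average. This answers a question of K\"ohler-Schindler and Steif (2024). The construction iterates the four-bit partition used by Kothari, Racicot-Desloges, and Santha, adding parities that hide the value of a subtree until its whole certificate has been read.

We also separate average subcube partition complexity polynomially from local witness complexity, and we answer a second question of K\"ohler-Schindler and Steif, on monotone functions. As applications, we separate communication complexity under the uniform distribution from the logarithm of the partition number, and we build from a random oracle a permutation that takes polynomially more queries to invert than to evaluate.
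\end{abstract}

\section{Introduction}
\label{sec:intro}

A decision tree computes a function $f:\B^n\to\B$ by reading input bits one at a time. Its leaves cut the hypercube into subcubes on which $f$ is constant. If we keep this last property and forget how the subcubes were found, we get the subcube partition model \cite{FKW02}. Let $D(f)$ be the least depth of a decision tree for $f$, and let $\Dsc(f)$ be the least $d$ such that $f$ is constant on the parts of a partition into subcubes of codimension at most $d$. Then $\Dsc(f)\le D(f)\le \Dsc(f)^2$, where the second inequality is a standard argument \cite{BI87}.

In the worst case the two models are well understood. Kothari, Racicot-Desloges, and Santha \cite{KRS15} separated them polynomially, even for randomized decision trees, by iterating a four-bit partition of Savick\'y \cite{Sav02}. Larger gaps were obtained from pointer functions \cite{GPW18,GJPW18}, and Ambainis, Kokainis, and Kothari \cite{AKK16} reached the optimal exponent $2-o(1)$ using cheat sheets \cite{ABK16}.

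Much less is known when the input bits are independent and we measure the average cost. This is the setting of percolation and of threshold phenomena, and it was studied systematically by K\"ohler-Schindler and Steif \cite{KS24}. For a uniformly random input, let $\alg(f)$ be the least expected number of queries of a decision tree for $f$, and let $\scp(f)$ be the least expected codimension in a subcube partition for $f$. They introduced a third measure, the local witness complexity $\ell(f)$, which is the fractional relaxation of $\scp(f)$. These measures satisfy $\ell(f)\le\scp(f)\le\alg(f)$; definitions are in Section~\ref{sec:prelim}. Both inequalities can be strict. For instance, testing whether three bits are all equal has $\alg=5/2$ and $\scp=9/4$. The following was left open in \cite{KS24}.

\begin{question}\label{q:asymp}
Is there a family of functions with $\scp(f)=o(\alg(f))$?
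\end{question}

The worst-case separations do not answer this question, because their hard distributions are far from being products. In \cite{KRS15} the children of each gate are correlated. In the later works, one part of the input holds a valid description of another part, which almost never happens in a random string. Our main result gives a positive answer in a strong form. The partition is cheap on every input, while the decision tree is charged only on average and is allowed to err. We write $\alg_\eps(f)$ and $\scp_\eps(f)$ for the measures in which an error probability $\eps$ on a uniform input is allowed.

\begin{theorem}\label{thm:main}
For every $h\ge0$ there is a function $F_h$ on $(h+1)4^h$ bits such that $\Dsc(F_h)\le (h+1)3^h$ and $\alg_\eps(F_h)\ge(1-2\eps)\,3.5^h$ for all $\eps\ge 0$.
\end{theorem}

Since $\log_3 3.5>1.14$, we get $\alg_{1/3}(F_h)=\Omega(\Dsc(F_h)^{1.14})$. We do not know the optimal exponent, which is at most $2$. For the measures in Question~\ref{q:asymp}, however, the answer is complete: $\alg(f)$ is not bounded by any function of $\scp(f)$, since there are $n$-bit functions with $\scp(f)\le3$ and $\alg(f)=\Omega(n^{0.11})$.

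The theorem has two further applications. Harsha, Jain, and Radhakrishnan \cite{HJR16} showed that, under product distributions, query and communication complexity are at most nearly quadratic in the logarithm of the partition bound. We show that neither bound can be made nearly linear. Also, a permutation that is evaluated with $d$ queries to an oracle, and that is a permutation for every oracle, can be inverted with $d^2$ queries. This observation is the starting point of the work of Rudich \cite{Rud88} and of Kahn, Saks, and Smyth \cite{KSS11} on one-way permutations. We give such a permutation that needs $\Omega(d^{1.14})$ queries to invert on a random oracle.

Our second result separates the other two measures. We know of no earlier asymptotic separation between them.

\begin{theorem}\label{thm:local}
For every $h\ge 0$ there is a function $G_h$ such that $\ell(G_h)\le 21001^h$ and $\scp_\eps(G_h)\ge(1-2\eps)\,21752^h$ for all $\eps\ge0$. In particular, $\scp(G_h)\ge\ell(G_h)^{1.003}$.
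\end{theorem}

Finally, write $\alg(f,p)$ and $\scp(f,p)$ for the zero-error measures when the bits are independent and equal to $1$ with probability $p$. The next question is \cite[Question 2.1]{KS24}.

\begin{question}\label{q:mono}
Is $\alg(f,p)=\scp(f,p)$ for every monotone function $f$ and every $p\in(0,1)$?
\end{question}

\begin{theorem}\label{thm:mono}
There is a monotone function $f$ on $12$ bits such that $\scp(f,p)<\alg(f,p)$ for all sufficiently small $p>0$.
\end{theorem}

Let us outline the proofs. We take our plan from \cite{KRS15}: iterate a small partition that no decision tree can imitate, and prove the lower bound by a recurrence over the levels of the resulting tree, in the manner of Jayram, Kumar, and Sivakumar \cite{JKS03}. Two things go wrong under the uniform distribution. First, the four-bit majority function of \cite{KRS15} becomes easy. It can be computed with $11/4$ queries on average, while its partition fixes $3$ bits. Second, an algorithm can probe a subtree, learn a little about its value, and use this to decide where to look next.

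One change repairs both. Each node uses the four-bit partition only to \emph{select} three of its children, and through them a set of leaves. Its value is the parity of fresh bits stored at the selected leaves. An algorithm must now identify the part containing the children's values, which takes $3.5$ queries on average. Moreover, it learns nothing about a node's value until it has read every selected leaf. We define the function in Section~\ref{sec:function} and prove the lower bound and its applications in Section~\ref{sec:lower}.

Theorem~\ref{thm:local} needs a lower bound that holds for partitions and fails for their fractional relaxation. In Section~\ref{sec:local} we obtain one by following a single random root--leaf path, which plays the role of the minority path of \cite{JKS03,KRS15}. Section~\ref{sec:mono} proves Theorem~\ref{thm:mono}, and Section~\ref{sec:disc} collects some open problems.

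\section{Preliminaries}
\label{sec:prelim}

Unless we say otherwise, $x$ is uniform on $\B^n$. A function is \emph{balanced} if it takes each value with probability $1/2$. If $f$ has $k$ inputs, then $f\circ f'$ is the function $f(f'(x^1),\dots,f'(x^k))$ on $k$ disjoint blocks of variables.

\subsection{Decision trees and subcube partitions}

A randomized decision tree is a distribution over deterministic ones. Its \emph{cost} is the expected number of queries, and its \emph{error} is the probability that it does not output $f(x)$. Both are taken over $x$ and the choice of the tree. We let $\alg_\eps(f)$ be the least cost with error at most $\eps$, and we put $\alg(f)=\alg_0(f)$.

A \emph{subcube} is obtained by fixing some of the variables, and its \emph{codimension} is the number of variables fixed. We write subcubes as strings over $\{0,1,\str\}$. A \emph{subcube partition} $\cP$ is a partition of $\B^n$ into subcubes, called its parts. We write $S_\cP(x)$ for the set of variables fixed by the part containing $x$, and $\cost(\cP)=\E|S_\cP(x)|$. A partition with a Boolean label on each part outputs the label of the part containing $x$. We let $\scp_\eps(f)$ be the least expected cost of a distribution over labeled partitions with error at most $\eps$, and we put $\scp(f)=\scp_0(f)$.

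Intersecting the parts of $\cP$ with a fixed subcube gives a subcube partition of that subcube, which we call the \emph{restriction} of $\cP$. We construct partitions by means of the following fact, which is the stopping-set view of partitions taken in \cite{KS24}.

\begin{proposition}\label{prop:stopping}
Suppose that each $x\in\B^n$ is assigned a set $S(x)$ of variables, and that $S(x')=S(x)$ whenever $x'$ agrees with $x$ on $S(x)$. Then $S=S_\cP$ for a subcube partition $\cP$.
\end{proposition}

\begin{proof}
Let $C(x)$ be the subcube of strings that agree with $x$ on $S(x)$. It contains $x$, and $x'\in C(x)$ implies $C(x')=C(x)$. Hence any two of these subcubes are equal or disjoint.
\end{proof}

\subsection{Local witnesses}

A \emph{fractional partition for $f$} gives a weight $w_C\ge0$ to each subcube $C$ on which $f$ is constant, in such a way that $\sum_{C\ni x}w_C=1$ for every $x$. Its cost is $\E\sum_{C\ni x}w_C\,\mathrm{codim}(C)$, and $\ell(f)$ is the least possible cost.

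In \cite{KS24}, $\ell(f)$ is defined as the least expected size of a random set $I$ such that $x_I$ determines $f$ and the other bits are uniform given $I$ and $x_I$. The two definitions agree. Indeed, the condition on the other bits says that $\Pr[I=I_0\mid x]$ depends only on $x_{I_0}$, and this number is the weight of the corresponding subcube.

\begin{proposition}\label{prop:ell-comp}
If $f'$ is balanced, then $\ell(f\circ f')\le\ell(f)\,\ell(f')$.
\end{proposition}

\begin{proof}
Let $w$ and $w'$ be optimal for $f$ and $f'$. Take a subcube $C$ for $f$. For each position $i$ that $C$ fixes, take a subcube $C_i$ on which $f'$ has the value that $C$ prescribes. Give weight $w_C\prod_i w'_{C_i}$ to the subcube that confines each such block $i$ to $C_i$. The function $f\circ f'$ is constant there, and the weights of the subcubes containing any input add up to $1$.

The string $c$ of block values is uniform. Let $q_i(c)$ be the total weight of the subcubes $C\ni c$ that fix position $i$. Then $1-q_i(c)$ is the total weight of those that leave $i$ free, so $q_i(c)$ does not depend on block $i$. The cost is therefore $\sum_i\E[q_i(c)]\,\ell(f')=\ell(f)\,\ell(f')$.
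\end{proof}

\section{The iterated selection function}
\label{sec:function}

Let $\cG$ be the partition of $\B^4$ from \cite{Sav02,KRS15}. Its eight parts form four pairs:
\[
\{\str000,\ \str111\},\qquad \{0\str01,\ 1\str10\},\qquad \{01\str0,\ 10\str1\},\qquad \{001\str,\ 110\str\}.
\]
The two parts in a pair leave the same position free and disagree in each of the other three positions. For $c\in\B^4$, let $\sigma(c)=S_\cG(c)$ be the set of three positions fixed by the part containing $c$.

Call a partial assignment $\rho\in\{0,1,\str\}^4$ \emph{complete} if its subcube lies inside a part of $\cG$. Equivalently, $\rho$ assigns all of $\sigma(c)$, where $c$ is any string consistent with $\rho$. Let $V(\rho)$ be the least expected number of further queries needed to reach a complete assignment, when the unassigned bits are uniform. If $\rho$ leaves position $i$ unassigned, then querying $i$ is one option, so
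\begin{equation}\label{eq:bellman}
V(\rho)\le 1+\tfrac12V(\rho^{i\leftarrow0})+\tfrac12V(\rho^{i\leftarrow1}).
\end{equation}

\begin{proposition}\label{prop:gadget}
We have $V(\str\str\str\str)=7/2$, and $V(\rho)\le 7/2$ for every $\rho$.
\end{proposition}

\begin{proof}
A strategy must query the three positions in $\sigma(c)$, so it makes four queries whenever it also queries the free position. Its first query $i$ is the free position with probability $1/4$. Suppose that after the answer $b$ it queries $j\ne i$. Exactly one of the two parts that leave $j$ free has $c_i=b$, and this part has probability $1/8$. Summing over $b$, the second query is the free position with probability $1/4$. Thus $V(\str\str\str\str)\ge 3+1/2$.

For the upper bound, query positions $1$ and $2$. Among the four parts that leave position $3$ or $4$ free, exactly one is consistent with the answers. Query its remaining fixed position next. This stops after three queries on all four of these parts, that is, with probability $1/2$. Lastly, $V(\rho)\le3$ whenever $\rho$ assigns at least one position.
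\end{proof}

Let $\rT_h$ be the complete $4$-ary tree of height $h$. The leaves are at level $0$, the root is at level $h$, and $v_1,\dots,v_4$ denote the children of an internal node $v$. Every leaf $u$ holds $h+1$ input bits $x_{u,0},\dots,x_{u,h}$. The bits $x_{u,j}$ with a given $j$ form \emph{layer} $j$.

\begin{definition}
We define a set $\Lambda(v)$ of \emph{selected leaves} and a \emph{value} $\val(v)$ for each node $v$, by induction on its level $j$. For a leaf, $\Lambda(v)=\{v\}$. For an internal node, put $c(v)=(\val(v_1),\dots,\val(v_4))$ and
\[
\Lambda(v)=\bigcup_{i\in\sigma(c(v))}\Lambda(v_i).
\]
In both cases,
\[
\val(v)=\bigoplus_{u\in\Lambda(v)}x_{u,j}.
\]
The function $F_h$ outputs the value of the root.
\end{definition}

For a node $v$ at level $j$, the set $\Lambda(v)$ has $3^j$ elements and depends only on layers $0,\dots,j-1$. We add a subscript when we need to name the input.

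\begin{proposition}\label{prop:stable}
If $x'$ agrees with $x$ on all bits of the leaves in $\Lambda_x(v)$, then $\Lambda_{x'}(v)=\Lambda_x(v)$ and $\val_{x'}(v)=\val_x(v)$.
\end{proposition}

\begin{proof}
This is clear for a leaf. For an internal node, by induction, each child $v_i$ with $i\in\sigma(c_x(v))$ has the same selected leaves and the same value under $x$ and $x'$. So $c_{x'}(v)$ lies in the same part of $\cG$ as $c_x(v)$, and the same three children are chosen. Hence $\Lambda(v)$ is unchanged, and so is the parity defining $\val(v)$.
\end{proof}

\begin{proposition}\label{prop:upper}
We have $\Dsc(F_h)\le(h+1)3^h$.
\end{proposition}

\begin{proof}
Let $S(x)$ consist of all bits of the leaves selected by the root. By Propositions~\ref{prop:stopping} and~\ref{prop:stable}, these sets define a subcube partition $\cP_h$, and $F_h$ is constant on its parts. Every part has codimension $(h+1)3^h$.
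\end{proof}

\section{Average-case query complexity of \texorpdfstring{$F_h$}{Fh}}
\label{sec:lower}

We prove the lower bound for a stronger kind of algorithm. A \emph{leaf algorithm} learns all $h+1$ bits of a leaf with one query. Any decision tree can be simulated by a leaf algorithm without increasing the number of queries.

\subsection{Resolved nodes}

The \emph{view} of a leaf algorithm is the set of leaves it has queried, together with their contents. For a deterministic algorithm, conditioned on the view at a given time, the bits of the unqueried leaves are independent and uniform.

We say that a node $v$ is \emph{resolved} if all leaves in $\Lambda(v)$ have been queried. By Proposition~\ref{prop:stable}, if $v$ is resolved for one input consistent with the view, then it is resolved for all of them, with the same value. So the view determines which nodes are resolved and what their values are. It says nothing about the value of any other node.

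\begin{lemma}\label{lem:hide}
Conditioned on a view in which $v$ is not resolved, $\val(v)$ is uniform.
\end{lemma}

\begin{proof}
Let $j$ be the level of $v$, and condition further on all of layers $0,\dots,j-1$. This fixes $\Lambda(v)$. Since $v$ is not resolved, $\Lambda(v)$ contains an unqueried leaf $u$. The bit $x_{u,j}$ is still uniform and independent of all other bits, and it occurs in the parity defining $\val(v)$.
\end{proof}

\subsection{The cost of resolving the root}

The main step is a bound on how cheaply the root can be resolved, even by an algorithm that often gives up. A similar ratio of cost to success is used for composition theorems in \cite{BBGM22}.

\begin{theorem}\label{thm:resolve}
If a randomized leaf algorithm resolves the root of $\rT_h$ with probability $s$ on a uniform input, then its expected number of queries is at least $(7/2)^h s$.
\end{theorem}

Both quantities are linear in the distribution over deterministic algorithms, so we may fix a deterministic algorithm that never repeats a query. Let $r(v)$ be the probability that $v$ is resolved when the algorithm halts. The next lemma says that, however the algorithm interleaves its work in the four subtrees of $v$, it does no better than a decision tree for $\cG$.

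\begin{lemma}\label{lem:children}
Every internal node $v$ satisfies $\sum_{i=1}^4 r(v_i)\ge\frac72\,r(v)$.
\end{lemma}

\begin{proof}
Let the algorithm idle after halting, until time $T=4^h$. Define $\rho_t\in\{0,1,\str\}^4$ by putting $\val(v_i)$ in position $i$ if $v_i$ is resolved at time $t$, and $\str$ otherwise. Let $|\rho_t|$ be the number of assigned positions, and set
\[
Z_t=|\rho_t|+V(\rho_t).
\]
We claim that $\E Z_{t+1}\ge\E Z_t$.

Condition on the view $W$ at time $t$. This determines $\rho_t$ and the next query. If that query is not in the subtree of an unresolved child of $v$, or if the algorithm is idle, then $Z_{t+1}=Z_t$. Otherwise, let $v_i$ be that child, and let $R$ be the event that $v_i$ is resolved at time $t+1$. No other position of $\rho_t$ can change. Applying Lemma~\ref{lem:hide} at times $t$ and $t+1$ gives, for $b\in\B$,
\[
\Pr[\val(v_i)=b\mid W]=\tfrac12
\quad\text{and}\quad
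\Pr[\val(v_i)=b,\ \neg R\mid W]=\tfrac12\Pr[\neg R\mid W].
\]
Subtracting, we get $\Pr[\val(v_i)=b,\ R\mid W]=\frac12\Pr[R\mid W]$. Therefore
\[
\E[Z_{t+1}-Z_t\mid W]=\Pr[R\mid W]\Big(1+\tfrac12V(\rho_t^{i\leftarrow0})+\tfrac12V(\rho_t^{i\leftarrow1})-V(\rho_t)\Big),
\]
which is nonnegative by \eqref{eq:bellman}. This proves the claim.

It follows that $\E|\rho_T|+\E V(\rho_T)\ge Z_0=7/2$. The first term equals $\sum_i r(v_i)$. If $v$ is resolved, then so are the children indexed by $\sigma(c(v))$, so $\rho_T$ is complete and $V(\rho_T)=0$. In every other case $V(\rho_T)\le7/2$, by Proposition~\ref{prop:gadget}. Hence $\sum_i r(v_i)+\frac72(1-r(v))\ge\frac72$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:resolve}]
Let $J(j)$ be the sum of $r(v)$ over the nodes at level $j$. Summing Lemma~\ref{lem:children} over a level gives $J(j-1)\ge\frac72J(j)$ for $1\le j\le h$. A leaf is resolved exactly when it has been queried, so $J(0)$ is the expected number of queries. Since $J(h)=s$, the theorem follows.
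\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is Proposition~\ref{prop:upper}. For the lower bound, take a decision tree with error at most $\eps$ and simulate it by a leaf algorithm. Suppose that it resolves the root with probability $s$. By Lemma~\ref{lem:hide}, it errs with probability $1/2$ when the root is not resolved. Thus $\eps\ge(1-s)/2$, that is, $s\ge1-2\eps$. Now apply Theorem~\ref{thm:resolve}.
\end{proof}

\subsection{Consequences}

Throughout this subsection, $n=(h+1)4^h$ and $d=(h+1)3^h$. Theorem~\ref{thm:main} already answers Question~\ref{q:asymp}. A routine padding makes the gap unbounded in terms of $\scp(f)$.

\begin{corollary}\label{cor:pad}
There is a family of functions $f$ on $N$ bits with $\scp(f)\le3$ and $\alg(f)=\Omega(N^{0.11})$.
\end{corollary}

\begin{proof}
Choose $t$ with $d\le2^t<2d$ and let $f=y_1\wedge\dots\wedge y_t\wedge F_h(x)$, so that $N=n+t$. Read the bits $y_i$ in order until a $0$ appears, and use $\cP_h$ if none does. This partition costs at most $2+2^{-t}d\le3$. A decision tree for $f$ computes $F_h$ when $y=1^t$, so $\alg(f)\ge2^{-t}\,3.5^h\ge(7/6)^h/(2h+2)$. Finally, $\log_4(7/6)>0.11$.
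\end{proof}

The separation does not depend on the bits being unbiased.

\begin{corollary}\label{cor:biased}
Fix $p\in(0,1)$. For each $h\ge1$ there is a function $f$ with $\Dsc(f)=O(h^23^h)$ such that, on independent bits of bias $p$, every decision tree with error $\eps$ has expected cost at least $(1-2\eps)\,3.5^h-3$.
\end{corollary}

\begin{proof}
Replace each input bit of $F_h$ by the parity of a block of $k=O(h)$ bits, where $|1-2p|^k\le n^{-3}$. This multiplies $\Dsc$ by at most $k$. The string $z$ of parities is within total variation distance $n^{-2}$ of uniform.

Given a tree for $f$ with cost $q$, we build one for $F_h$. When block $i$ is first touched, query $z_i$ and sample the block from the biased distribution conditioned on having parity $z_i$. The new tree never makes more than $n$ queries. On a uniform $z$, it has error at most $\eps+n^{-2}$ and cost at most $q+1/n$. Theorem~\ref{thm:main} and the inequality $3.5^h\le n$ give the claim.
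\end{proof}

For communication complexity we use the following theorem of G\"o\"os, Pitassi, and Watson \cite{GPW20}. Let $m=n^{256}$, and let $\Ind:[m]\times\B^m\to\B$ be given by $\Ind(i,y)=y_i$. For every deterministic protocol of cost $c$ on the domain of $\Ind^n$, there is a randomized decision tree of depth $O(c/\log n)$ with the following property. On every $z\in\B^n$, its output is $o(1)$-close in total variation to the transcript of the protocol on a uniform element of $(\Ind^n)^{-1}(z)$.

\begin{corollary}\label{cor:comm}
The matrix of $F_h\circ\Ind$ can be partitioned into $2^{O(h^23^h)}$ monochromatic rectangles, but every protocol with error $1/3$ under the uniform distribution communicates $\Omega(h\,3.5^h)$ bits.
\end{corollary}

\begin{proof}
The partition $\cP_h$ has $2^d$ parts. The preimage of a part splits into $m^d$ rectangles, one for each choice of Alice's indices in the fixed positions. This gives $(2m)^d$ rectangles in total.

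For the lower bound, note that $\Ind$ is balanced. So choosing $z$ uniformly, and then a uniform element of $(\Ind^n)^{-1}(z)$, gives the uniform distribution. A protocol of cost $c$ thus yields a decision tree for $F_h$ of depth $O(c/\log n)$ and error $1/3+o(1)$, and Theorem~\ref{thm:main} applies.
\end{proof}

Our last application turns $\cP_h$ into a permutation. For an oracle $H\in\B^n$, define $\pi_H:\B^n\to\B^n$ by
\[
\pi_H(x)_i=\begin{cases}x_i\oplus H_i&\text{if }i\in S_{\cP_h}(x),\\ x_i&\text{otherwise.}\end{cases}
\]
As usual in this model, only queries to $H$ are counted.

\begin{corollary}\label{cor:owp}
For every $H$, the map $\pi_H$ is a permutation that can be evaluated with $(h+1)3^h$ queries. For uniform $H$ and $y$, an algorithm that makes $q$ queries finds $\pi_H^{-1}(y)$ with probability at most $(q+3^h)/3.5^h$.
\end{corollary}

\begin{proof}
Evaluation reads $H$ only on $S_{\cP_h}(x)$. Suppose that $\pi_H(x)=y$, and let $z=y\oplus H$. Then $z$ agrees with $x$ on $S_{\cP_h}(x)$, so $S_{\cP_h}(x)=S_{\cP_h}(z)$. Thus $x$ equals $z$ on $S_{\cP_h}(z)$ and equals $y$ elsewhere. This shows that $\pi_H$ is injective.

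Given an inverter, we build a leaf algorithm for a uniform input $z$. Choose $y$ uniformly, run the inverter with the oracle $H=y\oplus z$, and let $x$ be its output. Then query the $3^h$ leaves that the root selects on $x$. If $x=\pi_H^{-1}(y)$, these are the leaves that the root selects on $z$, so the root is resolved. Theorem~\ref{thm:resolve} gives the bound.
\end{proof}

\section{Subcube partitions versus local witnesses}
\label{sec:local}

We now prove Theorem~\ref{thm:local}. We first define a lower bound for partitions that multiplies under composition, and then find one function on which it exceeds $\ell$.

\subsection{Pivot maps}

\begin{definition}
A \emph{pivot map} for $f:\B^n\to\B$ is a map $\tau:\B^n\to[n]$ such that flipping bit $\tau(x)$ of $x$ changes $f$ and does not change $\tau$. The pair $(f,\tau)$ has \emph{rate} $\kappa$ if every subcube partition $\cP$ of $\B^n$, whether or not it computes $f$, satisfies
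\[
\cost(\cP)\ge\kappa\,\Pr[\tau(x)\in S_\cP(x)].
\]
\end{definition}

A pivot map splits the hypercube into edges, each having one endpoint of each value. In particular, $f$ is balanced.

\begin{proposition}\label{prop:rate}
If $(f,\tau)$ has rate $\kappa$, then $\scp_\eps(f)\ge(1-2\eps)\kappa$.
\end{proposition}

\begin{proof}
If $\tau(x)\notin S_\cP(x)$, then the edge of $x$ lies inside one part, and a labeled partition errs on one of its two endpoints. So a labeled partition with error $\eps'$ has $\Pr[\tau(x)\in S_\cP(x)]\ge1-2\eps'$, and its cost is at least $(1-2\eps')\kappa$. This bound is linear in $\eps'$, so it extends to distributions over partitions.
\end{proof}

Pivot maps $\tau$ and $\tau'$ for $f$ and $f'$ give a pivot map for $f\circ f'$. It points to bit $\tau'(x^i)$ of block $i$, where $i=\tau(f'(x^1),\dots,f'(x^k))$. For an iterated function, this traces a path from the root to a leaf. The proof of the next lemma adapts to partitions the composition argument for sabotage complexity due to Ben-David and Kothari \cite{BK18}.

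\begin{lemma}\label{lem:rate-comp}
If $(f,\tau)$ has rate $\kappa$ and $(f',\tau')$ has rate $\kappa'$, then $f\circ f'$, with the pivot map above, has rate $\kappa\kappa'$.
\end{lemma}

\begin{proof}
Let $\cP$ be a subcube partition of the domain of $f\circ f'$. Let $A_i$ be the event that the part containing $x$ fixes bit $\tau'(x^i)$ of block $i$. Fixing all blocks other than $i$ restricts $\cP$ to a partition of block $i$. Apply the rate of $f'$ to it, average over the other blocks, and sum over $i$. This gives
\[
\cost(\cP)\ge\kappa'\sum_{i=1}^k\Pr[A_i].
\]

We may generate a uniform $x$ in two steps. First choose, for each block, a uniform edge among those defined by $\tau'$. Then choose a uniform $c\in\B^k$, and let $x^i$ be the endpoint of the $i$th edge with $f'(x^i)=c_i$. Once the edges are fixed, $x$ ranges over a $k$-dimensional subcube whose free variables are the $c_i$, up to complementation. The restriction of $\cP$ to this subcube fixes $c_i$ exactly when $A_i$ holds. Applying the rate of $f$ and averaging over the edges, we obtain
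\[
\sum_{i=1}^k\Pr[A_i]\ge\kappa\,\Pr[A_{\tau(c)}].
\]
Finally, $A_{\tau(c)}$ is the event that the pivot of $f\circ f'$ is fixed.
\end{proof}

\subsection{The base function}

Let $g:\B^4\to\B$ equal $1$ exactly on $0001$, $1001$, $0101$, and $0110$. K\"ohler-Schindler and Steif \cite[Example 2.5]{KS24} showed that $\ell(g)\le21/8$ and $\scp(g)=11/4$. We need a version of their lower bound for partitions that may leave $g$ undetermined, and we include the whole proof.

\begin{proposition}\label{prop:g}
We have $\ell(g)\le21/8$. Moreover, every subcube partition $\cP$ of $\B^4$ satisfies
\[
\cost(\cP)\ge\tfrac{11}4\,\Pr[\,g\text{ is constant on the part containing }x\,].
\]
\end{proposition}

\begin{proof}
Measured in units of $1/16$, a square contributes $8$ to the cost, an edge contributes $6$, and a single point contributes $4$. Give weight $1$ to $\str001$, $0101$, and $0110$, and give weight $1/2$ to
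\[
11\str\str,\quad \str01\str,\quad \str0\str0,\quad \str\str00,\quad \str\str11,\quad 0100,\quad 0111,\quad 1101,\quad 1110.
\]
Each $0$-input lies in exactly two of these nine subcubes, and no $1$-input lies in any. So this is a fractional partition for $g$, and its cost is $(14+20+8)/16=21/8$.

Next, consider a partition on whose parts $g$ is constant. No part has dimension $3$ or more, since every facet contains both values of $g$. Edges and squares contain equally many points of even and odd weight. The $1$-inputs consist of three even points and one odd point, and the $0$-inputs consist of five even and seven odd points. So each of the two sets contains at least two single-point parts. The $1$-inputs therefore cost at least $8+6=14$. Of the remaining ten $0$-inputs, at most eight lie in squares, so the $0$-inputs cost at least $8+16+6=30$. Hence $\scp(g)\ge44/16=11/4$.

Now let $\cP$ be arbitrary. If it has just one part, both sides of the claim are $0$. Otherwise, we refine each part on which $g$ is not constant. A part of dimension at most $2$ is split into points, which adds at most $2$ to the codimension. A part of dimension $3$ contains an edge on which $g$ is constant, since otherwise it would contain four pairwise nonadjacent $1$-inputs, whereas $0001$ and $1001$ are adjacent. Splitting it into this edge and six points adds $22/8=11/4$ on average. The refined partition computes $g$, so
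\[
\cost(\cP)+\tfrac{11}4\Pr[\,g\text{ is not constant on the part containing }x\,]\ge\tfrac{11}4.\qedhere
\]
\end{proof}

The function $g$ has no pivot map. We supply one by using many copies of $g$ as an address, as is done in cheat sheets \cite{ABK16}. Let $m=8000$. For $z^1,\dots,z^m\in\B^4$ and a table $y$ of $2^m$ bits, define
\[
G(z^1,\dots,z^m,y)=y_{g(z^1)\cdots g(z^m)}.
\]
The map $\tau$ that points to the addressed bit of $y$ is a pivot map for $G$.

\begin{lemma}\label{lem:address}
We have $\ell(G)\le21001$, and $(G,\tau)$ has rate $21752$.
\end{lemma}

\begin{proof}
Take the product of the fractional partitions for the $m$ copies of $g$, and split each resulting subcube on the addressed bit. This costs $21m/8+1=21001$.

For the rate, let $\cP$ be any subcube partition and put $\kappa=21752$. Each part is a product of $m$ subcubes of $\B^4$ and a subcube of tables. For the part containing the input, let $U$ be the number of these $m$ subcubes on which $g$ is not constant, and let $Y$ be the number of table bits that are fixed. Fix all variables outside $z^j$, apply Proposition~\ref{prop:g} to the restriction, average, and sum over $j$. This gives
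\[
\cost(\cP)\ge\E\big[\tfrac{11}4(m-U)+Y\big].
\]
On a subcube where $g$ is not constant, each value has probability at most $7/8$. The strings $z^j$ are independent given the part, so every address has conditional probability at most $(7/8)^U$. Hence, given the part, the addressed bit is fixed with probability at most $\min\{1,\,Y(7/8)^U\}$. It remains to check that
\[
\tfrac{11}4(m-U)+Y\ge\kappa\min\{1,\,Y(7/8)^U\}.
\]
If $U\le90$, then the first term on the left is at least $\frac{11}4\cdot7910>\kappa$. If $U>90$, then $(8/7)^6>2$ gives $(8/7)^U>2^{15}>\kappa$, so the right side is at most $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $G_0$ be the identity on one bit, which has $\ell=1$ and rate $1$, and let $G_h=G\circ G_{h-1}$. By Lemmas~\ref{lem:rate-comp} and~\ref{lem:address}, $G_h$ has a pivot map of rate $21752^h$. Proposition~\ref{prop:rate} then gives the lower bound. Each $G_h$ is balanced, so Proposition~\ref{prop:ell-comp} gives $\ell(G_h)\le21001^h$. Finally, $\log21752/\log21001>1.003$.
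\end{proof}

The padding in Corollary~\ref{cor:pad}, with $21001^h$ in place of $d$, gives functions with $\ell(f)\le3$ and $\scp(f)\ge\frac12(21752/21001)^h$. So $\scp(f)$ is not bounded by any function of $\ell(f)$.

\section{Monotone functions}
\label{sec:mono}

Our example for Question~\ref{q:mono} places the cyclic partition for the all-equal function \cite[Example 2.4]{KS24} around the all-zero input, where it controls the cost to first order in $p$. Indices in this section are taken modulo $3$. The variables are $k_1,k_2,k_3$ and three disjoint blocks of three bits each. Let $B_i$ be the OR of block $i$, and define
\[
f=\bigvee_{i=1}^3\,(k_i\wedge B_i\wedge B_{i+1}).
\]
The function $f$ vanishes on a subcube if and only if, for each $i$, the subcube fixes to $0$ either $k_i$, or all of block $i$, or all of block $i+1$.

\begin{proof}[Proof of Theorem~\ref{thm:mono}]
Let $e_1,\dots,e_{12}$ be the inputs of weight one, where $e_i$ has $k_i=1$ for $i\le3$. A partition with fixed sets $S(x)$ has expected cost
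\begin{equation}\label{eq:expand}
|S(0)|+p\sum_{j=1}^{12}\big(|S(e_j)|-|S(0)|\big)+O(p^2),
\end{equation}
where the implied constant is absolute.

Consider the subcube $k_1=k_2=k_3=0$ and, for each $i$, the subcube in which $k_i=1$, $k_{i+1}=0$, and block $i$ is zero. These four subcubes are pairwise disjoint, and $f$ vanishes on each. Complete them to a partition with single points. Then $|S(e_i)|=5$ for $i\le3$, and $|S(x)|=3$ for all other inputs of weight at most one. By \eqref{eq:expand}, $\scp(f,p)\le3+6p+O(p^2)$.

Now take a decision tree for $f$. Setting one block to zero kills only two of the three terms. So on the all-zero input the tree either reads exactly $k_1,k_2,k_3$ or makes at least four queries. In the second case its cost is at least $4-O(p)$. In the first case, the inputs $e_j$ with $j>3$ cost $3$. On $e_i$ with $i\le3$, the tree reads $k_i$, a whole block to kill term $i$, and at least one more variable, for a total of at least $5$. If $k_i$ is the variable that comes last on the all-zero path, then on $e_i$ the tree reads $k_1,k_2,k_3$ and a whole block, for a total of at least $6$. By \eqref{eq:expand}, $\alg(f,p)\ge3+7p-O(p^2)$. This exceeds the bound on $\scp(f,p)$ when $p$ is small.
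\end{proof}

\section{Discussion and open problems}
\label{sec:disc}

The analysis of $F_h$ is tight up to the factor $h+1$. To resolve a node, run the strategy of Proposition~\ref{prop:gadget} and resolve each requested child recursively. The children's values are independent and uniform, and the decision to start on a child depends only on its siblings. This reads $3.5^h$ leaves on average, so $\alg(F_h)\le(h+1)\,3.5^h$.

A larger exponent therefore needs a different function, and our proof gives a finite way to look for one. It applies unchanged to any subcube partition whose function $V$ is largest at the empty assignment. If that value is $\lambda$ and all parts have codimension at most $d\ge 2$, the resulting exponent is $\log\lambda/\log d$. The main open problem is to find the best exponent $\alpha$ in $\alg_{1/3}(f)=O(\Dsc(f)^\alpha)$, which we now know lies between $1.14$ and $2$. Does the nearly quadratic gap of \cite{AKK16} persist on uniform inputs? By the construction in Corollary~\ref{cor:owp}, a positive answer would give a one-way permutation with nearly quadratic query security from a random oracle.

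Two other questions remain. The exponent in Theorem~\ref{thm:local} is barely above $1$, and we have not tried to optimize it. How large can it be? Also, Theorem~\ref{thm:mono} gives only a constant-factor gap, and the parities behind Theorem~\ref{thm:main} are not available to a monotone function. Can $\alg(f)/\scp(f)$ be unbounded for monotone $f$?

\end{document}
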